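\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\V}{V_{n}^{(p)}}
\newcommand{\Vs}{V_{s}^{(p)}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Bent Partitions of Large Depth, Vectorial Dual-Bent Functions and Spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be an $n$-dimensional vector space over the prime field $\F_p$. For odd $p$, Wang, Fu and Wei proved that the bent partitions of $\V$ with Condition $\mathcal{C}$ correspond to the vectorial dual-bent functions with Condition A. Condition $\mathcal{C}$ consists of two hypotheses: the cells are invariant under scalars, and the generated bent functions are weakly regular. In this paper, we characterize all bent partitions of depth $K\geq 4$ with neither hypothesis. We then show that the hypotheses become automatic when the depth is large. For odd $p$ and $K>\max\{3,p^{n/4}\}$, every weakly regular bent partition is a translate of one with Condition $\mathcal{C}$. The bound $p^{n/4}$ is optimal for every odd $p$ and every depth. For any $p$, every bent partition with $K\geq 5$ and $K^{3}>2p^{n}$ is a translate of a partition obtained from a spread. For odd $p$ this covers all depths $K\geq5$ above $p^{n/3}$, whereas earlier results treat only the maximal depth $p^{n/2}$, under a regularity or symmetry assumption. Finally, for every odd $p$, every depth $p^{s}>3$ and every even $n\geq 4s$, we construct bent partitions which generate only non-weakly regular bent functions.
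\end{abstract}

\section{Introduction}
Bent functions go back to Rothaus \cite{Rothaus} in the Boolean case and to Kumar, Scholtz and Welch \cite{KSW} in the $p$-ary case. A spread yields very many of them, because its members can be distributed freely among the function values. Anbar and Meidl \cite{AM} took this property as the definition of a bent partition. Examples other than spreads can be found in \cite{MP,AM,AKM,WFW,KP}.

Wang, Fu and Wei \cite{WFW} connected bent partitions with the vectorial dual-bent functions of \cite{CMP18}. Their main theorem says that, for odd $p$, a partition is a bent partition with Condition $\mathcal{C}$ exactly when its label function is a vectorial dual-bent function with Condition A. Condition $\mathcal{C}$ requires that the cells be $\F_p^{*}$-invariant and that the generated bent functions be weakly regular with a common sign. The binary case was treated in \cite{WFWY}. Bent partitions of depth greater than $4$ outside this correspondence were found in \cite{AFKMWW,WWF}. Building on \cite{WWF}, Wang, Wei, Fu, Li and Li \cite{WWFLLb} recently characterized all weakly regular bent partitions, and they report that the known bent partitions belong to this class. (Depth $3$ is special, since every ternary bent function gives a bent partition.) Without regularity, the cell sizes are known \cite{AM}, and Wu \cite{Wu} proved that the depth is a power of $p$. Anbar and Meidl asked whether a bent partition of the maximal depth $p^{n/2}$ must come from a spread. Up to translation and small exceptions, this was confirmed for symmetric cells and odd $p$ in \cite{WWFLLa}, and for weakly regular partitions in \cite{WWFLLb}.

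In this paper, we study when the hypotheses in Condition $\mathcal{C}$ are needed. Let $K\geq 4$ be the depth.
\begin{itemize}
\item We characterize all bent partitions, with no assumption of regularity or symmetry (Theorems \ref{th:char} and \ref{th:vec}).
\item For odd $p$ and $K>p^{n/4}$, we prove that a bent partition which generates one weakly regular function is a translate of a partition with Condition $\mathcal{C}$ (Theorem \ref{th:quarter}). This fails for every depth $K\leq p^{n/4}$ (Corollary \ref{co:sharp}).
\item For odd $p$, we construct non-weakly regular bent partitions of every depth $K=p^s\leq p^{n/4}$ (Corollary \ref{co:sharp}). For $K=p^{n/4}$, the cells can be taken $\F_p^{*}$-invariant (Theorem \ref{th:invariant}). Thus neither half of Condition $\mathcal{C}$ implies the other.
\item For any $p$, we prove that every bent partition with $K\geq5$ and $K^{3}>2p^{n}$ is a translate of a spread partition (Theorem \ref{th:spread}). This answers the question of Anbar and Meidl without extra hypotheses, and extends the answer from depth $p^{n/2}$ down to about $p^{n/3}$.
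\end{itemize}
We do not know whether weak regularity can be omitted from Theorem \ref{th:quarter} when $p^{n/4}<K\leq p^{n/3}$.

Section II collects notation and known results. Section III treats arbitrary bent partitions, and Section IV treats depths above $p^{n/4}$. The constructions are in Section V and the classification by spreads is in Section VI. Section VII concludes the paper.

\section{Preliminaries}
We use the following notation.
\begin{itemize}
\item $p$ is a prime and $\zeta_p=e^{2\pi\sqrt{-1}/p}$. For $c\in\F_p^{*}$, $\sigma_c$ is the automorphism of $\mathbb{Q}(\zeta_p)$ with $\sigma_c(\zeta_p)=\zeta_p^{c}$.
\item $\V$ carries a non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle_n$. On $\F_{p^n}$ it is $Tr_1^n(xy)$, and on a direct product it is the sum of the forms of the factors.
\item $\chi_u(x)=\zeta_p^{\langle u,x\rangle_n}$, and $\chi_u(A)=\sum_{x\in A}\chi_u(x)$ for $A\subseteq\V$.
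\item $\delta_A$ is the indicator function of $A$, and $\delta_a=\delta_{\{a\}}$.
\item For $g,g':\V\to\mathbb{C}$, we put $\widehat g(u)=\sum_x g(x)\chi_u(x)$ and $(g*g')(x)=\sum_y g(y)g'(x-y)$.
\end{itemize}
Recall that $\widehat{g*g'}=\widehat g\,\widehat{g'}$ and that $\sum_x|g(x)|^2=p^{-n}\sum_u|\widehat g(u)|^2$ (Parseval's identity). For a subspace $L$ of codimension $N$, we have
\begin{equation}\label{eq:poisson}
\sum_{y\in x+L}g(y)=p^{-N}\sum_{u\in L^{\perp}}\widehat g(u)\chi_u(-x).
\end{equation}
The case $L=\{0\}$ is the inversion formula.

\subsection{Vectorial dual-bent functions}
For $f:\V\to\F_p$, let $W_f(a)=\sum_x\zeta_p^{f(x)-\langle a,x\rangle_n}$. The function $f$ is \textit{bent} if $|W_f|$ is identically $p^{n/2}$. If $f$ is bent and $n$ is even, then by \cite{KSW}
\begin{equation}\label{eq:ksw}
W_f(a)=\pm p^{\frac n2}\zeta_p^{f^{*}(a)}
\end{equation}
for a function $f^{*}:\V\to\F_p$, the \textit{dual} of $f$. For $p=2$ the sign is taken to be $+$. If the sign is a constant $\varepsilon_f$, then $f$ is \textit{weakly regular}, and it is \textit{regular} if $\varepsilon_f=1$.

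A function $F:\V\to\Vs$ is \textit{vectorial bent} if its components $F_c=\langle c,F\rangle_s$, $c\neq0$, are bent. It is \textit{vectorial dual-bent} if, moreover, their duals are the components of a vectorial bent function $F^{*}$, in some order.

\textbf{Condition A} (\cite{WFW}): $n$ is even, $s\leq\frac n2$, and $F$ is vectorial dual-bent with $(F_c)^{*}=(F^{*})_c$ for all $c\neq0$. All $F_c$ are weakly regular with the same sign $\varepsilon$.

\subsection{Bent partitions}
Let $\Gamma=\{A_i,i\in I\}$ be a partition of $\V$ into $K$ cells, where $p\mid K$. Its \textit{label function} $F:\V\to I$ takes the value $i$ on $A_i$. Its \textit{translates} are the partitions $\Gamma+a=\{A_i+a,i\in I\}$. A map $\beta:I\to\F_p$ is \textit{balanced} if it takes each value $K/p$ times.

\begin{definition}[\cite{AM}]
$\Gamma$ is a \textit{bent partition of depth $K$} if $\beta\circ F$ is bent for every balanced $\beta$. These bent functions are said to be \textit{generated} by $\Gamma$. If all of them are weakly regular, then $\Gamma$ is called \textit{weakly regular}.
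\end{definition}

\textbf{Condition $\mathcal{C}$} (\cite{WFW}): $n$ is even, $s\leq\frac n2$, and $\Gamma=\{A_i,i\in\Vs\}$ is a bent partition with $\F_p^{*}A_i=A_i$ for all $i$. All generated functions are weakly regular with the same sign $\varepsilon$.

\begin{proposition}[{\cite[Theorems 3 and 8]{WFW}}]\label{pr:wfw}
Let $p$ be odd. A partition $\Gamma=\{A_i,i\in\Vs\}$ of $\V$ satisfies Condition $\mathcal{C}$ if and only if its label function satisfies Condition A. In that case a cell not containing $0$ is a partial difference set, and each of its elements is a difference of two of its elements in exactly $p^{n-2s}+\varepsilon p^{\frac n2-s}(p^s-3)$ ways.
\end{proposition}

Let $n=2m$. A \textit{spread} of $\V$ is a set of $p^m+1$ subspaces of dimension $m$ which meet pairwise in $\{0\}$. Let $p^m=Kr$ with $K>1$. A \textit{spread partition} of depth $K$ is obtained from a spread as follows. Each of $K-1$ cells is the union of $r$ members of the spread with $0$ removed, and the last cell is the union of the remaining $r+1$ members.

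\section{Relations between arbitrary bent partitions and vectorial bent functions}
In this section, we determine the character sums of the cells of any bent partition of depth at least $4$. The following lemma uses only absolute values, and this is why regularity is not needed.

\begin{lemma}\label{le:one}
Let $|I|=K\geq4$ with $p\mid K$. Let $z_i$, $i\in I$, be complex numbers, which are real if $p=2$. Suppose that $|\sum_i\zeta_p^{\beta(i)}z_i|=R>0$ for all balanced $\beta$. Then all but one of the $z_i$ have a common value $z$, and the remaining one is $z+d$ with $|d|=R$.
\end{lemma}

\begin{proof}
Let $i,j,k,l\in I$ be distinct and put $w=(z_i-z_j)\overline{(z_k-z_l)}$. Take $e=0$ if $p=2$, $e\in\{0,1\}$ if $p=3$, and $e\in\{2,3\}$ if $p\geq5$. Since $K/p\geq2$ for $p\leq3$, there is a balanced $\beta$ with
\[
(\beta(i),\beta(j),\beta(k),\beta(l))=(0,1,e,e+1).
\]
Let $S$ be the sum belonging to $\beta$. Exchanging the values of $\beta$ at $i$ and $j$ adds $X=(\zeta_p-1)(z_i-z_j)$ to $S$. Exchanging those at $k$ and $l$ adds $Y=\zeta_p^{e}(\zeta_p-1)(z_k-z_l)$. Hence
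\[
0=|S+X+Y|^2-|S+X|^2-|S+Y|^2+|S|^2=2|\zeta_p-1|^2\,\mathrm{Re}(\zeta_p^{-e}w).
\]
For $p=2$ this gives $w=0$. For odd $p$ it holds for two consecutive values of $e$. As $\zeta_p$ is not real, again $w=0$. Thus
\begin{equation}\label{eq:four}
(z_i-z_j)(z_k-z_l)=0\quad\text{for all distinct }i,j,k,l.
\end{equation}
Write $I=\{1,\dots,K\}$. Since $R>0$, the $z_i$ are not all equal, say $z_1\neq z_2$. By \eqref{eq:four}, $z_3,\dots,z_K$ have a common value $z$. We may assume $z_1\neq z$. Then $(z_1-z_3)(z_2-z_4)=0$ gives $z_2=z$. Finally, $\sum_i\zeta_p^{\beta(i)}z_i=\zeta_p^{\beta(1)}(z_1-z)$, so $|z_1-z|=R$.
\end{proof}

\begin{theorem}\label{th:char}
Let $\Gamma=\{A_i,i\in I\}$ be a partition of $\V$ into $K\geq4$ cells, where $p\mid K$. The following statements are equivalent.

(1) $\Gamma$ is a bent partition.

(2) There are functions $G:\V\to I$ and $\eta:\V\to\mathbb{C}$ with $|\eta|=1$ such that, with $B_i=G^{-1}(i)$,
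\begin{equation}\label{eq:main}
\chi_u(A_i)=\frac{p^n}{K}\delta_0(u)+p^{\frac n2}\eta(u)\Big(\delta_{B_i}(u)-\frac1K\Big),\qquad u\in\V,\ i\in I.
\end{equation}

If they hold, then $G$ and $\eta$ are unique, $n$ is even, $K$ divides $p^{n/2}$, and $|B_i|=|A_i|$. Moreover, $\eta(0)=\pm1$, each $\eta(u)$ has the form $\pm\zeta_p^{j}$, and
\begin{equation}\label{eq:galois}
G(cu)=G(u),\qquad\eta(cu)=\sigma_c(\eta(u)),\qquad c\in\F_p^{*}.
\end{equation}
\end{theorem}

\begin{proof}
For every $\beta:I\to\F_p$ we have $W_{\beta\circ F}(-u)=\sum_i\zeta_p^{\beta(i)}\chi_u(A_i)$.

$(1)\Rightarrow(2)$: Apply Lemma \ref{le:one} to $z_i=\chi_u(A_i)$. Let $G(u)$ be the exceptional index and write $d=p^{n/2}\eta(u)$. Then $Kz+d=\chi_u(\V)=p^n\delta_0(u)$, which gives \eqref{eq:main}.

$(2)\Rightarrow(1)$: For balanced $\beta$, \eqref{eq:main} gives
\begin{equation}\label{eq:walsh}
W_{\beta\circ F}(-u)=p^{\frac n2}\eta(u)\zeta_p^{\beta(G(u))},
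\end{equation}
so $\beta\circ F$ is bent.

Now assume (1) and (2). By \eqref{eq:main}, $G(u)$ is the only index at which $\chi_u(A_i)$ differs from the other $K-1$ values, and $p^{n/2}\eta(u)$ is the difference. This proves uniqueness. At $u=0$ the difference is an integer, so $n$ is even and $\eta(0)=\pm1$. The form of $\eta(u)$ follows from \eqref{eq:ksw} and \eqref{eq:walsh}. Since $\chi_{cu}(A_i)=\sigma_c(\chi_u(A_i))$, uniqueness gives \eqref{eq:galois}.

For $u\neq0$ and $i\neq G(u)$, the rational number $p^{n/2}/K=-\overline{\eta(u)}\chi_u(A_i)$ is an algebraic integer, so $K\mid p^{n/2}$. Parseval's identity for $\delta_{A_i}-\frac1K$ reads
\[
\Big(1-\frac2K\Big)|A_i|+\frac{p^n}{K^2}=\Big(1-\frac2K\Big)|B_i|+\frac{p^n}{K^2},
\]
and hence $|A_i|=|B_i|$.
\end{proof}

We call $G$ the \textit{dual map} and $\eta$ the \textit{multiplier} of $\Gamma$. The translate $\Gamma+a$ has the same dual map, and its multiplier is $\eta(u)\chi_u(a)$. A spread partition satisfies \eqref{eq:main} with $\eta=1$, because $\chi_u(U)=p^{n/2}\delta_{U^\perp}(u)$ for each member $U$ of the spread and the subspaces $U^\perp$ again form a spread.

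For odd $p$, we write uniquely $\eta(u)=\varepsilon(u)\zeta_p^{h(u)}$ with $\varepsilon(u)=\pm1$ and $h(u)\in\F_p$.

\begin{theorem}\label{th:vec}
Let $p^s\geq4$, and let $\Gamma=\{A_i,i\in\Vs\}$ be a partition of $\V$ with label function $F$.

(1) $\Gamma$ is a bent partition if and only if there are $G:\V\to\Vs$ and $\eta:\V\to\mathbb{C}$ with $|\eta|=1$ such that
\begin{equation}\label{eq:vec}
W_{F_c}(-u)=p^{\frac n2}\eta(u)\zeta_p^{\langle c,G(u)\rangle_s},\qquad u\in\V,\ c\in\Vs\setminus\{0\}.
\end{equation}
In that case $G$ is the dual map and $\eta$ is the multiplier.

(2) Let $p$ be odd and let $\Gamma$ be a bent partition. If $\varepsilon(u)$ is constant, then every generated function is weakly regular with this sign. Otherwise no generated function is weakly regular.

(3) Let $p$ be odd and let $\Gamma$ be a bent partition. Then $\Gamma$ satisfies Condition $\mathcal{C}$ if and only if $\eta$ is constant. This holds as soon as one cell satisfies $-A_i=A_i$ and one generated function is weakly regular.
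\end{theorem}

\begin{proof}
(1) Equation \eqref{eq:vec} is a special case of \eqref{eq:walsh}. Conversely, substituting \eqref{eq:vec} into
\[
\chi_u(A_i)=p^{n-s}\delta_0(u)+p^{-s}\sum_{c\neq0}\zeta_p^{-\langle c,i\rangle_s}W_{F_c}(-u)
\]
gives \eqref{eq:main}.

(2) By \eqref{eq:walsh}, the sign of $W_f(-u)$ in \eqref{eq:ksw} is $\varepsilon(u)$ for every generated $f$.

(3) If $-A_i=A_i$ for some $i$, then $\chi_u(A_i)$ is real, so $\eta(u)=\varepsilon(u)$ by \eqref{eq:main}. If also some generated function is weakly regular, then $\eta$ is constant by (2). Both assumptions are part of Condition $\mathcal{C}$. Conversely, let $\eta$ be constant. Then $\chi_u(cA_i)=\chi_{cu}(A_i)=\chi_u(A_i)$ for $c\in\F_p^*$, by \eqref{eq:main} and \eqref{eq:galois}. So $cA_i=A_i$, and Condition $\mathcal{C}$ follows from (2).
\end{proof}

\begin{remark}
For $p=2$ and for weakly regular partitions, \eqref{eq:main} and \eqref{eq:vec} are due to \cite{WFWY,WWF,WWFLLb}. For such partitions, \eqref{eq:galois} and $|B_i|=|A_i|$ appear in \cite{WWFLLb}. The restrictions on $n$ and $K$ were known in general, see \cite{AM,AAKM,Wu}. What is new above is the characterization without regularity. Section V shows that it describes a strictly larger class.
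\end{remark}

For a bent partition of depth $K\geq4$, we write from now on
\[
n=2m,\qquad Q=p^m,\qquad K=p^s,\qquad r=Q/K=p^t,
\]
and we define $\nu:\V\to\mathbb{C}$ by $\widehat\nu=r\eta$. The next lemma is used in Sections IV and VI.

\begin{lemma}\label{le:pos}
Let $\Gamma$ be a bent partition of depth $K\geq4$ with multiplier $\eta$.

(1) Let $\{A_i',i\in I\}$ be a bent partition with the same dual map and with multiplier $\eta'$. Then for every $x$ the number $p^{-n}\sum_u\eta(u)\eta'(u)\chi_u(-x)$ is real and at least $-\frac1{K-1}$.

(2) If $\eta(0)\nu(x)\geq0$ for all $x$, then there is $a\in\V$ with $\eta(u)=\eta(0)\chi_u(a)$ for all $u$.
\end{lemma}

\begin{proof}
(1) We have $\sum_i(\delta_{B_i}-\frac1K)=0$ and $\sum_i(\delta_{B_i}-\frac1K)^2=1-\frac1K$. So \eqref{eq:main} gives
\[
\sum_i\chi_u(A_i)\chi_u(A_i')=\frac{p^{2n}}K\delta_0(u)+p^n\Big(1-\frac1K\Big)\eta(u)\eta'(u).
\]
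By inversion,
\[
0\leq\sum_i(\delta_{A_i}*\delta_{A_i'})(x)=\frac{p^n}K\Big(1+(K-1)p^{-n}\sum_u\eta(u)\eta'(u)\chi_u(-x)\Big).
\]

(2) The non-negative numbers $\eta(0)\nu(x)$ have sum $r$. By Parseval's identity, their squares have sum $r^2$. Hence $\eta(0)\nu=r\delta_a$ for some $a$.
\end{proof}

\section{Relations between bent partitions of large depth and vectorial dual-bent functions}
In this section, we show that scalar invariance of the cells is automatic, up to translation, when $K>p^{n/4}$. This inequality is equivalent to $t<s$, and also to $m\geq2t+1$. The main step is that $\nu$ is integer valued. This is a statement about the granularity of a Fourier transform, in the sense of \cite{GOSSW}, and it needs no regularity.

\begin{lemma}\label{le:int}
Let $p$ be odd and let $\Gamma$ be a bent partition of $\V$ of depth $K>\max\{3,p^{n/4}\}$. Then $\nu(x)\in\Z$ for all $x$.
\end{lemma}

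\begin{proof}
For a subspace $L$ of codimension $N$, define $\nu_L$ on $\V/L$ by $\nu_L(x+L)=\sum_{y\in x+L}\nu(y)$. By \eqref{eq:poisson} and the orthogonality of the characters of $\V/L$,
\begin{equation}\label{eq:norm}
\sum_{X\in\V/L}\nu_L(X)=\pm r,\qquad\sum_{X\in\V/L}|\nu_L(X)|^2=r^2.
\end{equation}
We prove by induction on $N=m+1,\dots,n$ that $\nu_L$ is integer valued for every $L$ of codimension $N$. The case $N=n$ is the lemma.

Let $N=m+1$, and choose $i\neq G(0)$. Applying \eqref{eq:poisson} to $\delta_{A_i}$ and using \eqref{eq:main}, we obtain
\[
p\,\nu_L(x+L)=r-p\,|A_i\cap(x+L)|+\sum_{u\in B_i\cap L^\perp}\eta(u)\chi_u(-x).
\]
By \eqref{eq:galois}, $B_i\cap L^\perp$ is a disjoint union of sets $\F_p^{*}u$ with $u\neq0$. Such a set contributes
\[
\varepsilon(u)\sum_{c\in\F_p^{*}}\zeta_p^{c(h(u)-\langle u,x\rangle_n)}\in\{(p-1)\varepsilon(u),\,-\varepsilon(u)\}.
\]
Modulo $p$, this does not depend on $x$. Thus the $p^{m+1}$ numbers $p\nu_L(X)$ are integers, all congruent modulo $p$.

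Suppose that they are not divisible by $p$. By \eqref{eq:norm}, their squares have sum $p^{2t+2}\leq p^{m+1}$, so each of them is $\pm1$. Since $p$ is odd, they are all equal. Their sum is then $\pm p^{m+1}\neq\pm pr$, contrary to \eqref{eq:norm}. Hence $\nu_L$ is integer valued.

Now let $N\geq m+2$, so that $N\geq2t+3$. By the induction hypothesis, the sum of $\nu_L$ over any affine line of $\V/L$ is an integer. The same then holds for any affine plane. Fix a point $X$ and a plane through it. Adding the sums over the $p+1$ lines through $X$ in this plane, and subtracting the sum over the plane, gives $p\nu_L(X)\in\Z$.

Suppose that $\nu_L(X_0)\notin\Z$. Then each of the $\frac{p^N-1}{p-1}$ lines through $X_0$ contains another point where $\nu_L$ is not an integer. Hence $|\nu_L|\geq\frac1p$ at more than $p^{N-1}$ points, and
\[
\sum_X|\nu_L(X)|^2>p^{N-3}\geq p^{2t}=r^2.
\]
This contradicts \eqref{eq:norm}.
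\end{proof}

\begin{theorem}\label{th:quarter}
Let $p$ be odd and $p^s>\max\{3,p^{n/4}\}$. Let $\Gamma=\{A_i,i\in\Vs\}$ be a partition of $\V$ with label function $F$. The following statements are equivalent.

(1) $\Gamma$ is a bent partition which generates at least one weakly regular bent function.

(2) For some $a\in\V$, the partition $\Gamma-a$ satisfies Condition $\mathcal{C}$ with $\varepsilon=1$.

(3) For some $a\in\V$, the function $F(x+a)$ satisfies Condition A with $\varepsilon=1$.
\end{theorem}

\begin{proof}
Statements (2) and (3) are equivalent by Proposition \ref{pr:wfw}. They imply (1), since translation preserves bentness and regularity.

$(1)\Rightarrow(2)$: By Theorem \ref{th:vec}, $\eta(u)=\varepsilon\zeta_p^{h(u)}$ with the constant sign $\varepsilon=\eta(0)$. By \eqref{eq:galois}, $\eta(u)^2=\varepsilon\eta(2u)$. Apply Lemma \ref{le:pos}(1) with both partitions equal to $\Gamma$, at the point $2x$. This gives
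\[
-\frac1{K-1}\leq p^{-n}\sum_u\varepsilon\eta(2u)\chi_{2u}(-x)=\frac{\varepsilon\nu(x)}r.
\]
Since $K\geq3r$, we get $\varepsilon\nu(x)>-1$. By Lemma \ref{le:int}, $\varepsilon\nu(x)\geq0$ for all $x$. By Lemma \ref{le:pos}(2), $\eta(u)=\varepsilon\chi_u(a)$ for some $a$. So $\Gamma-a$ has the constant multiplier $\varepsilon$, and it satisfies Condition $\mathcal{C}$ by Theorem \ref{th:vec}.

If $\varepsilon=-1$, the number of representations in Proposition \ref{pr:wfw} is $r(r+3-K)$. This is negative, because $K\geq5$ when $r=1$ and $K\geq3r$ when $r\geq3$. Hence $\varepsilon=1$.
\end{proof}

\begin{remark}
The implication $(1)\Rightarrow(3)$ can fail for $p=2$. Let $\alpha\in\F_8\setminus\F_2$ and $F(x,y)=(Tr_1^3(xy),Tr_1^3(\alpha xy))$ on $\F_8\times\F_8$. All balanced maps on $\F_2^2$ are affine, so the preimage sets of $F$ form a bent partition of depth $4>2^{6/4}$. The dual of $Tr_1^3(cxy)$ is $Tr_1^3(c^{-1}xy)$. Multiplying the three equations \eqref{eq:vec} gives $\eta(x,y)=(-1)^{Tr_1^3(\gamma xy)}$ with $\gamma=1+\alpha^{-1}+(1+\alpha)^{-1}\neq0$. This is not a character, whereas (3) would force it to be one.
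\end{remark}

\section{Constructing bent partitions without Condition $\mathcal{C}$}
In this section, we show that the bound in Theorem \ref{th:quarter} is optimal and that bent partitions need not be weakly regular. Let $q=p^s\geq4$, and put $\psi(x)=\zeta_p^{Tr_1^s(x)}$ for $x\in\F_q$. The functions below are of the generalized Maiorana-McFarland type studied in \cite{CMP13}.

\begin{theorem}\label{th:construction}
Let $F_0:V_{2k}^{(p)}\to\F_q$ be the label function of a bent partition with multiplier $\eta_0$. Let $f:V_{2k}^{(p)}\to\F_q$ be any vectorial bent function. Define $F:V_{2k}^{(p)}\times\F_q\times\F_q\to\F_q$ by
\[
F(w,x,y)=\begin{cases}(x-f(w))/y,&\text{if }y\neq0,\\ F_0(w),&\text{if }y=0.\end{cases}
\]
Then the preimage sets of $F$ form a bent partition of depth $q$ with multiplier
\[
\eta(u,a,b)=\begin{cases}p^{-k}W_{f_a}(-u),&\text{if }a\neq0,\\ \eta_0(u),&\text{if }a=0.\end{cases}
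\]
\end{theorem}

\begin{proof}
Let $G_0$ be the dual map belonging to $F_0$, and let $c\in\F_q^{*}$. We compute
\[
W_{F_c}(-u,-a,-b)=\sum_{w,x,y}\psi(cF(w,x,y)+ax+by)\chi_u(w).
\]
The terms with $y=0$ give $\delta_0(a)\,qp^k\eta_0(u)\psi(cG_0(u))$. In the terms with $y\neq0$, substitute $x=f(w)+zy$. They give
\[
\sum_w\psi(af(w))\chi_u(w)\sum_{y\neq0}\psi(by)\sum_{z\in\F_q}\psi((c+ay)z).
\]
This is $0$ if $a=0$, and it is $qW_{f_a}(-u)\psi(-cb/a)$ if $a\neq0$. Hence \eqref{eq:vec} holds with the stated $\eta$, where $G(u,a,b)=-b/a$ for $a\neq0$ and $G(u,0,b)=G_0(u)$.
\end{proof}

We need a standard sum. Let $\mathrm{N}(w)=w^{p^k+1}$ be the norm from $\F_{p^{2k}}$ to $\F_{p^k}$, and let $\alpha\in\F_{p^k}^{*}$. Then $\alpha\mathrm{N}(w)+uw+(uw)^{p^k}=\alpha\mathrm{N}(w+u^{p^k}/\alpha)-\mathrm{N}(u)/\alpha$. Also, $\mathrm{N}$ takes each nonzero value $p^k+1$ times. Therefore
\begin{equation}\label{eq:gauss}
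\sum_{w\in\F_{p^{2k}}}\zeta_p^{Tr_1^k(\alpha\mathrm{N}(w))}\chi_u(w)=-p^k\zeta_p^{-Tr_1^k(\mathrm{N}(u)/\alpha)}.
\end{equation}

\begin{corollary}\label{co:sharp}
Let $p$ be odd, let $p^s>3$, and let $n\geq4s$ be even.

(1) $\V$ has a bent partition of depth $p^s$ which generates only regular bent functions, but no translate of which satisfies Condition $\mathcal{C}$.

(2) $\V$ has a bent partition of depth $p^s$ which generates only non-weakly regular bent functions.
\end{corollary}

\begin{proof}
Put $k=\frac n2-s\geq s$, and let $\pi:\F_{p^k}\to\F_q$ be a surjective $\F_p$-linear map. In Theorem \ref{th:construction}, let $F_0$ belong to a spread partition, so that $\eta_0=1$.

(1) Take $f(w_1,w_2)=\pi(w_1w_2)$ on $\F_{p^k}\times\F_{p^k}$. Its components have the form $Tr_1^k(\alpha w_1w_2)$ with $\alpha\neq0$, and these are regular bent functions. So all values of $\eta$ are powers of $\zeta_p$, and all generated functions are regular.

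If a translate satisfied Condition $\mathcal{C}$, then $\eta$ would be a constant multiple of a character, by Theorem \ref{th:vec}. Since $\eta(u,0,0)=1$, the value $\eta(u,1,0)$ would not depend on $u$. Then $W_{f_1}$ would be constant, so $\zeta_p^{f_1}$ would vanish outside $0$. This is absurd.

(2) Take $f(w)=\pi(\mathrm{N}(w))$ on $\F_{p^{2k}}$. By \eqref{eq:gauss}, $f$ is vectorial bent and $\eta(0,1,0)=-1$. Since $\eta(0,0,0)=1$, the claim follows from Theorem \ref{th:vec}(2).
\end{proof}

Weakly regular bent partitions without Condition $\mathcal{C}$ were constructed earlier in \cite{AFKMWW,WWF}. The point of part (1) is that it covers every pair $(n,s)$ with $p^s>3$ and $n$ even which Theorem \ref{th:quarter} leaves out. A homogeneous variant of the construction gives $\F_p^{*}$-invariant cells.

\begin{theorem}\label{th:invariant}
Let $p$ be odd, and let $F_0:\F_{q^2}\to\F_q$ be the label function of a spread partition. Define $F:\F_{q^2}\times\F_q\times\F_q\to\F_q$ by
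\[
F(w,x,y)=\begin{cases}(xy+w^{q+1})/y^2,&\text{if }y\neq0,\\ F_0(w),&\text{if }y=0.\end{cases}
\]
Then the preimage sets of $F$ form a bent partition of depth $q$. Its cells are $\F_p^{*}$-invariant, and none of the generated functions is weakly regular.
\end{theorem}

\begin{proof}
The invariance is clear from the definition. Let $c\in\F_q^{*}$. As in the proof of Theorem \ref{th:construction}, the terms of $W_{F_c}(-u,-a,-b)$ with $y=0$ give $\delta_0(a)q^2\psi(cG_0(u))$. For $y\neq0$, the sum over $x$ vanishes unless $a\neq0$ and $y=-c/a$. So for $a\neq0$, \eqref{eq:gauss} gives
\[
W_{F_c}(-u,-a,-b)=q\psi\Big(-\frac{cb}a\Big)\sum_w\psi\Big(\frac{a^2}cw^{q+1}\Big)\chi_u(w)=-q^2\psi\Big(-c\,\frac{ab+u^{q+1}}{a^2}\Big).
\]
Thus \eqref{eq:vec} holds with $\eta=1$ for $a=0$ and $\eta=-1$ for $a\neq0$. Now apply Theorem \ref{th:vec}.
\end{proof}

\begin{example}
Let $q=5$, write $w=w_1+w_2\sqrt2$, and take $F_0(w)=w_1w_2^3$. Theorem \ref{th:invariant} gives the function
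\[
F(w_1,w_2,x,y)=(xy+w_1^2-2w_2^2)y^2+(1-y^4)w_1w_2^3
\]
on $\F_5^4$. Its preimage sets have sizes $145,120,120,120,120$. For every permutation $\beta$ of $\F_5$, the function $\beta\circ F$ is bent, and the sign in \eqref{eq:ksw} is negative at exactly $500$ of the $625$ points.
\end{example}

\section{Relations between bent partitions and spreads}
In this section, $p$ is any prime and no regularity is assumed. We classify the bent partitions with
\begin{equation}\label{eq:range}
K\geq5\quad\text{and}\quad K>2r^2.
\end{equation}
The second inequality is equivalent to $K^3>2p^n$. Since $K$ and $r$ are powers of $p$, \eqref{eq:range} gives $K\geq\max\{5,3r^2\}$ for odd $p$, and $K\geq\max\{8,4r^2\}$ for $p=2$. We first determine the multiplier.

\begin{lemma}\label{le:mult}
A bent partition with \eqref{eq:range} has a translate whose multiplier is $1$. In this translate, $0$ lies in the cell with index $G(0)$.
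\end{lemma}

\begin{proof}
Put $e=\eta(0)$ and $\theta_i=\delta_{B_i}(0)$. By Theorem \ref{th:char}, $|A_i|=|B_i|=rQ-er+eQ\theta_i$. Since $B_i$ is $\F_p^{*}$-invariant, $\chi_x(B_i)=\chi_{-x}(B_i)$ is an integer. Define
\begin{equation}\label{eq:kappa}
\kappa_i(x)=\frac{\chi_x(B_i)+er}{K}-r^2\delta_0(x).
\end{equation}
Then $\kappa_i(0)=er\theta_i$, and $\sum_i\kappa_i(x)=er$ for all $x$. Moreover,
\begin{equation}\label{eq:kappahat}
\widehat{\kappa_i}(u)=er\frac{p^n}K\delta_0(u)+rQ\Big(\delta_{B_i}(u)-\frac1K\Big).
\end{equation}

Let $x\neq0$, and let $N_{ij}(x)$ be the number of $y\in A_j$ with $x+y\in A_i$. We compute $\sum_y(\delta_{A_i}(x+y)-\frac1K)(\delta_{A_j}(y)-\frac1K)$ directly and by \eqref{eq:main}. This gives
\[
N_{ij}(x)-\frac{|A_i|+|A_j|}K+r^2=\sum_u\Big(\delta_{B_i}(u)-\frac1K\Big)\Big(\delta_{B_j}(u)-\frac1K\Big)\chi_u(-x).
\]
Substituting \eqref{eq:kappa} and the cell sizes, we obtain
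\begin{align}
N_{ij}(x)&=r^2+er(\theta_i+\theta_j)-\kappa_i(x)-\kappa_j(x)\qquad(i\neq j),\label{eq:nij}\\
N_{ii}(x)&=r^2+er(2\theta_i-1)+(K-2)\kappa_i(x).\label{eq:nii}
\end{align}
Applying \eqref{eq:nij} to the three pairs from three distinct indices gives $2\kappa_i(x)\in\Z$. Also $K\kappa_i(x)\in\Z$ by \eqref{eq:kappa}, so $\kappa_i(x)\in\Z$ if $p$ is odd. Since $N_{ii}(x)\geq0$, \eqref{eq:nii} gives
\[
\kappa_i(x)\geq-\frac{r^2+r}{K-2}.
\]
By \eqref{eq:range}, the right-hand side exceeds $-1$ for odd $p$, and it exceeds $-\frac12$ for $p=2$. Hence $\kappa_i(x)\geq0$ for all $x\neq0$. Summing over $i$ shows that $e=1$. Then also $\kappa_i(0)\geq0$.

By \eqref{eq:kappahat} and Parseval's identity, $\sum_x\sum_i(\kappa_i(x)-\frac rK)^2=p^nr^2(1-\frac1K)$. Equivalently, $\sum_x\sum_i\kappa_i(x)^2=p^nr^2$. For each $x$, the $\kappa_i(x)$ are non-negative with sum $r$, so $\sum_i\kappa_i(x)^2\leq r^2$. Thus equality holds for every $x$. It follows that $\kappa_i=r\delta_{C_i}$ for a partition $\{C_i,i\in I\}$ of $\V$ with $0\in C_{G(0)}$. By \eqref{eq:kappahat} and Theorem \ref{th:char}, this is a bent partition with dual map $G$ and multiplier $1$.

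Lemma \ref{le:pos}(1) now gives $\nu(x)\geq-\frac r{K-1}$. Let $i,j$ be distinct indices different from $G(0)$. By \eqref{eq:main},
\[
\chi_u(A_i)\chi_u(C_j)=r^2p^n\delta_0(u)-r\chi_u(A_i)-r\chi_u(A_j)-r^2\eta(u).
\]
Indeed, both sides equal $r^2(Q-1)^2$ for $u=0$, and both equal $\eta(u)(r^2-rQ\delta_{B_i}(u)-rQ\delta_{B_j}(u))$ for $u\neq0$. By inversion,
\[
\delta_{A_i}*\delta_{C_j}=r^2-r\delta_{A_i}-r\delta_{A_j}-r\nu.
\]
So $r\nu(x)$ is an integer, and it is at least $-\frac{r^2}{K-1}>-1$. Hence $\nu\geq0$. By Lemma \ref{le:pos}(2), $\eta(u)=\chi_u(a)$ for some $a$. Thus $A_i-a=C_i$ for all $i$.
\end{proof}

Next we split each cell into subspaces. The proof uses the claw and clique method of Bruck \cite{Bruck}, in the cubic range reached by Metsch \cite{Metsch}. We give the details because we need the cliques to be subspaces, and because the case $r=3$, $Q=81$ is on the boundary of the method.

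\begin{lemma}\label{le:net}
Let $n=2m$ and $Q=p^m=Kr$, where $K$ and $r$ are positive integers satisfying \eqref{eq:range}. Let $\rho$ be an integer with $1\leq\rho\leq r+1$. Suppose that $D\subseteq\V\setminus\{0\}$ satisfies
\[
|D|=\rho(Q-1),\qquad\chi_u(D)\in\{-\rho,\,Q-\rho\}\quad\text{for all }u\neq0.
\]
Then $D\cup\{0\}$ is the union of $\rho$ subspaces of dimension $m$ which meet pairwise in $\{0\}$.
\end{lemma}

\begin{proof}
The character sums of $D$ are rational, so $cD=D$ for all $c\in\F_p^{*}$. Call $x,y\in\V$ \textit{adjacent} if $x-y\in D$. Let $g=\delta_D+\rho\delta_0$. Comparing Fourier transforms gives $g*g=Qg+\rho^2-\rho$. So the number of common neighbors of two distinct points is
\[
\lambda=Q+\rho^2-3\rho\ \text{ if they are adjacent},\qquad\mu=\rho^2-\rho\ \text{ otherwise}.
\]
We use induction on $\rho$. If $\rho=1$, then $\mu=0$, so $D\cup\{0\}$ is closed under addition and we are done. Let $\rho\geq2$.

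\textit{Step 1: There is an integer $l\geq2$ such that}
\begin{align*}
E_1&:=(l+1)(\lambda+1)-\tbinom{l+1}2(\mu-1)-\rho(Q-1)\geq0,\\
E_2&:=\lambda+1-(2l-1)(\mu-1)>0.
\end{align*}
Replacing $\rho$ by $\rho+1$ increases $\lambda$ by $2\rho-2$ and $\mu$ by $2\rho$. For $l\geq2$, this decreases $E_1$ and $E_2$. So it suffices to consider $\rho=r+1$. For $l\geq r$, both expressions are then non-decreasing in $Q$. The following table gives a choice of $l$, the lower bound $Q_0$ for $Q$ from \eqref{eq:range}, and the values at $Q=Q_0$.
\[
\begin{array}{c|c|c|c|c}
r&l&Q_0&8E_1&E_2\\\hline
1&2&5&8&1\\
\text{odd},\ \geq3&(3r-1)/2&3r^3&(r-3)(3r^3+2r-1)&4r-3\\
\text{even}&3r/2&4r^3&7r^4-3r^3-r^2-6r&r^3-r^2+3r-2
\end{array}
\]
In each row $E_1\geq0$ and $E_2>0$.

\textit{Step 2: $D$ has at most $l$ pairwise non-adjacent elements.} For $a\in D$, let $S(a)$ consist of $a$ and its neighbors in $D$. Then $|S(a)|=\lambda+1$. If $a,a'\in D$ are distinct and non-adjacent, then $|S(a)\cap S(a')|\leq\mu-1$, because $0$ is a common neighbor outside $D$.

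Suppose that $a_1,\dots,a_{l+1}\in D$ are distinct and pairwise non-adjacent. Then
\[
|D|\geq\sum_j|S(a_j)|-\sum_{i<j}|S(a_i)\cap S(a_j)|\geq|D|+E_1.
\]
So equality holds throughout. Hence no point lies in three of the sets $S(a_j)$, and $0$ is the only common neighbor of $a_1$ and $a_j$ outside $D$ for $j>1$.

Since $D$ is $\F_p^{*}$-invariant, $-a_1\in S(a_1)$. In particular $a_j\neq-a_1$ for $j>1$. Then $a_1+a_j$ is a nonzero common neighbor of $a_1$ and $a_j$, so $a_1+a_j\in D$. This means that $-a_1\in S(a_j)$. Thus $-a_1$ lies in all $l+1\geq3$ sets, a contradiction.

\textit{Step 3: $D\cup\{0\}$ contains a subspace of dimension $m$.} Let $\{a_1,\dots,a_{l'}\}$ be a largest set of pairwise non-adjacent elements of $D$, so $l'\leq l$. The set $\{0\}\cup\big(S(a_1)\setminus\bigcup_{j>1}S(a_j)\big)$ is a clique, since two non-adjacent elements of it could replace $a_1$. Extend it to a maximal clique $C$. Then $|C|\geq\lambda+2-(l-1)(\mu-1)$, and so
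\begin{equation}\label{eq:clique}
2|C|-(\lambda+2)\geq E_2+\mu>\mu.
\end{equation}

Suppose that $C$ and $C+x$ share two points. Both cliques lie in the set formed by these two points and their $\lambda$ common neighbors. By \eqref{eq:clique}, $|C\cap(C+x)|>\mu$. A point of $C\setminus(C+x)$ and a point of $(C+x)\setminus C$ then have more than $\mu$ common neighbors, so they are adjacent. Thus $C\cup(C+x)$ is a clique, and $C+x=C$ by maximality.

Let $H=\{x:C+x=C\}$. This is a subspace, and $H\subseteq C$ because $0\in C$. We have shown that $|C\cap(C+x)|\leq1$ for $x\notin H$. Suppose that there is $y\in C\setminus H$. Then $y+H\subseteq C\cap(C+y)$, so $H=\{0\}$. The differences of distinct elements of $C$ are therefore distinct elements of $D$, and $|C|(|C|-1)\leq\rho(Q-1)$.

On the other hand, \eqref{eq:clique} gives $|C|>\frac Q2+(\rho-1)^2\geq\frac Q2+1$. Since $Q+3\geq5r+3\geq4\rho$,
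\[
|C|(|C|-1)>\frac{Q(Q+2)}4>\frac{(Q+3)(Q-1)}4\geq\rho(Q-1).
\]
This contradiction shows that $C=H$. Now $|H|>Q/2$ is a power of $p$, so $|H|\geq Q$. Hence $H\subseteq D\cup\{0\}$ contains a subspace $U$ of dimension $m$.

\textit{Step 4: Removing $U$.} By \eqref{eq:poisson}, $\sum_{u\in U^\perp}\chi_u(D)=Q(Q-1)$. So the $Q-1$ terms with $u\neq0$ have sum $(Q-\rho)(Q-1)$, and each of them equals $Q-\rho$. Let $D'=D\setminus U$. For $u\in U^\perp\setminus\{0\}$ we get $\chi_u(D')=-(\rho-1)$. For $u\notin U^\perp$ we get $\chi_u(D')=\chi_u(D)+1$. Hence $D'$ satisfies the hypotheses with $\rho-1$ in place of $\rho$, and the induction is complete.
\end{proof}

\begin{theorem}\label{th:spread}
Let $p$ be any prime, and let $K\geq5$ satisfy $p\mid K$ and $K^3>2p^n$. A partition of $\V$ into $K$ cells is a bent partition if and only if it is a translate of a spread partition. In particular, for odd $p$, every bent partition of depth $K>\max\{3,p^{n/3}\}$ is a translate of a spread partition.
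\end{theorem}

\begin{proof}
Translates of spread partitions are bent partitions by Theorem \ref{th:char}. Conversely, let $\Gamma$ be a bent partition. Then \eqref{eq:range} holds. By Lemma \ref{le:mult}, we may assume that $\eta=1$ and $0\in A_{G(0)}$.

By \eqref{eq:main}, each $A_i$ with $i\neq G(0)$ satisfies the hypotheses of Lemma \ref{le:net} with $\rho=r$. The set $A_{G(0)}\setminus\{0\}$ satisfies them with $\rho=r+1$. We obtain $(K-1)r+r+1=Q+1$ subspaces of dimension $m$ which meet pairwise in $\{0\}$. So $\Gamma$ is a spread partition.

For the last assertion, $K$ is a power of the odd prime $p$. Hence $K>3$ gives $K\geq5$, and $K^3>p^n$ gives $K^3\geq3p^n$.
\end{proof}

\begin{corollary}\label{co:max}
Every bent partition of $\V$ of depth $p^{n/2}\geq5$ is a translate of a spread partition.
\end{corollary}

\begin{remark}
For weakly regular partitions, Corollary \ref{co:max} is due to \cite{WWFLLb}. The depths $q=3,4$ are true exceptions. For these $q$, the preimage sets of the norm from $\F_{q^2}$ to $\F_q$ form a bent partition with a cell of size $1$.
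\end{remark}

\begin{remark}
By Corollary \ref{co:sharp}, Theorem \ref{th:spread} does not extend to any depth $3<K\leq p^{n/4}$ for odd $p$. Lowering the exponent $\frac13$ would also have a consequence for nets. Any $Q-r$ subspaces of dimension $m$ which meet pairwise in $\{0\}$ give a bent partition of depth $Q/r$, whose last cell consists of $0$ and the uncovered points. A smaller exponent would show that these subspaces extend to a spread for values of $r$ far above $Q^{1/3}$. That lies beyond the range of the completion theorem in \cite{Metsch}.
\end{remark}

\section{Conclusion}
We characterized all bent partitions of depth $K\geq4$ by a dual map and a multiplier (Theorems \ref{th:char} and \ref{th:vec}). For odd $p$, we proved that the correspondence of Wang, Fu and Wei accounts for all weakly regular bent partitions of depth $K$, up to translation, exactly when $K>p^{n/4}$ (Theorem \ref{th:quarter} and Corollary \ref{co:sharp}). We constructed non-weakly regular bent partitions for every odd $p$ and every depth $p^s>3$ (Corollary \ref{co:sharp} and Theorem \ref{th:invariant}). For $K\geq5$ and $K^3>2p^n$, we showed that the only bent partitions are the translates of spread partitions (Theorem \ref{th:spread}).

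The range $p^{n/4}<K\leq(2p^n)^{1/3}$, $K\geq5$, is not settled completely. There we do not know whether non-weakly regular bent partitions exist for odd $p$, whether the multiplier must be a character for $p=2$, or whether the partitions in Theorem \ref{th:quarter} must come from spreads.

\end{document}
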